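\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[left=2cm,right=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{The Hoffmann-Jørgensen inequality for determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

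\begin{abstract}
We extend the Hoffmann-Jørgensen inequality from sums of independent random vectors to Banach space valued linear statistics of determinantal point processes with arbitrary Hermitian kernels. The results hold in $L_p$ and in a class of Orlicz spaces which includes the exponential one.

For empirical processes indexed by sets, or by any class of functions stable under contractions, the inequality keeps its classical form, with a constant depending only on the Orlicz function. For an arbitrary norm and a process with at most $N$ points it holds up to a factor $(\ln\ln N)^3$. The dependence on $N$ disappears if the largest summand is replaced by the weak $\ell_r$ norm of the summands, for any finite $r$.

In place of independence we use the $SU(2)$ symmetry of two independent copies of the process. As applications we obtain tail bounds for suprema of determinantal empirical processes and an integrability theorem for determinantal random series.
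\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_1,\ldots,\xi_N$ be independent random vectors in a Banach space. The inequality
\begin{equation}\label{eq:classical}
\Big\|\sum_{i\le N}\xi_i\Big\|_\Psi\le D\Big(\Big\|\sum_{i\le N}\xi_i\Big\|_1+\Big\|\max_{i\le N}\|\xi_i\|\Big\|_\Psi\Big)
\end{equation}
is due to Hoffmann-Jørgensen \cite{HJ} for $\Psi(x)=x^p$ and to Talagrand \cite{T} for $\Psi(x)=e^x-1$. Adamczak and Kutek \cite{AK} showed that it holds for an Orlicz function $\Psi=e^\psi-1$ exactly when, for some $K$ and all $s,u\ge K$,
\begin{equation}\label{eq:HJ}\tag{HJ}
\psi(su)\le K\big(s\ln(1+s)+s\psi(u)\big).
\end{equation}
The strength of \eqref{eq:classical} is that the sum is compared with its own mean. Whatever cancellations make the mean small pass automatically to the higher moments, and nothing needs to be known about the norm. The classical proofs rely on stopping times and symmetrization, or on isoperimetry in product spaces (see \cite[Chapter 6]{LT}).

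In this article we ask whether independence can be dropped. We consider
\[
S=\sum_{x\in X}v(x)-z,
\]
where $X$ is a determinantal point process, $v$ takes values in a Banach space and $z$ is a fixed vector, typically the mean of the sum. This setting contains independent sums, uniform spanning trees and the eigenvalues of the classical complex random matrix ensembles \cite{HKPV,Ly}. Determinantal samples are used in numerical integration and machine learning precisely because of their cancellations. For instance, the expected discrepancy over arcs of the eigenvalues of an $N\times N$ Haar unitary matrix is $O(\ln N)$, while for $N$ independent points it is of order $\sqrt N$. A comparison with independent points therefore cannot give \eqref{eq:classical}.

Let us recall what is known. For processes with $N$ points, Pemantle and Peres \cite{PP} proved concentration of $\|S\|$ at the scale $\sqrt N\sup_x\|v(x)\|$. On a finite ground set Adamczak and Polaczyk \cite{AP} obtained the scale $(\sum_x\|v(x)\|^2)^{1/2}$. Both results apply to all strongly Rayleigh measures, but both scales can be much larger than $\E\|S\|$. Talagrand's convex distance inequality is proved in \cite{AP} for Bernoulli variables conditioned on their sum. For a single real statistic, Fan, Fan and Qiu \cite{FFQ} gave a Khintchine-type inequality, and Breuer and Duits \cite{BD} a Bernstein-type inequality with the true variance. Bardenet, Ghosh, Simon-Onfroy and Tran \cite{BGST} obtained uniform bounds of the latter kind under complexity assumptions on the index class. We are not aware of an earlier inequality of the form \eqref{eq:classical} for general determinantal processes.

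Our main result, Theorem \ref{thm:main}, provides such inequalities with no assumption on the kernel other than that it is Hermitian. In particular, if $X$ has at most $N\ge16$ points, then in every Banach space
\[
\|S\|_\Psi\le C_\Psi(\ln\ln N)^3\Big(\|S\|_1+\Big\|\max_{x\in X}\|v(x)\|\Big\|_\Psi\Big),
\]
for $\Psi(x)=x^p$, $\Psi(x)=e^x-1$ and many other functions. For a large family of norms, including all discrepancies, the iterated logarithm is absent. Remark \ref{re:open} lists what we do not prove.

The argument is modelled on Fernique's proof \cite{F} of the integrability of Gaussian norms. Superpose two independent copies $X,X'$ and forget to which copy each point belongs. The sum $S+S'$ is then known, and so is a functional $f$ norming it. We show that with not too small conditional probability \emph{both} $f(S)$ and $f(S')$ are large. This is a scalar statement about the conditional law of the colouring of the points. That law is the diagonal of an $SU(2)$-invariant matrix, a fact familiar in physics as the spin rotation invariance of free fermions. The sharpest of our estimates is obtained by diagonalizing an average over $SU(2)$ in terms of real rational functions with real critical points.

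Section 2 fixes the notation. Section 3 contains the main results and Section 4 their applications. The proofs are in Section 5.

\section{Notation and preliminaries}

The letters $C,c$ denote positive absolute constants, whose values may change between occurrences. Dependence on parameters is shown by subscripts.

An Orlicz function is a convex, strictly increasing $\Psi\colon[0,\infty)\to[0,\infty)$ with $\Psi(0)=0$. We write $\psi=\ln(1+\Psi)$ and $\|\xi\|_\Psi=\inf\{a>0\colon\E\Psi(\|\xi\|/a)\le1\}$. We use the standard facts that $\|\xi\|_1\le C_\Psi\|\xi\|_\Psi$, and that $\E\Psi(\|\xi\|)\le B$ with $B\ge1$ implies $\|\xi\|_\Psi\le B$.

Let $\mu$ be a $\sigma$-finite measure on a standard Borel space $\X$. By a \emph{finite determinantal process} we mean a point process $X$ with correlation functions $\det(K(x_i,x_j))$, where
\[
K(x,y)=\sum_k\lambda_k\varphi_k(x)\overline{\varphi_k(y)},\qquad 0\le\lambda_k\le1,\quad\sum_k\lambda_k<\infty,
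\]
and the $\varphi_k$ are orthonormal in $L_2(\mu)$. By \cite[Theorem 7]{HKPV}, $X$ can be sampled as follows. Put each index $k$ into a set $I$ independently with probability $\lambda_k$. Then draw $n=|I|$ points with joint density
\begin{equation}\label{eq:density}
\frac1{n!}\big|\det(\varphi_k(x_j))_{k\in I,\,j\le n}\big|^2 .
\end{equation}
Taking for $K$ a direct sum of rank one projections gives independent points with arbitrary laws.

We state the results for suprema. Let $\F$ be a countable class of measurable real functions on $\X$ with $\sup_{f\in\F}|f(x)|<\infty$ for all $x$, and let $z\colon\F\to\R$ be bounded. Write $X(f)=\sum_{x\in X}f(x)$ and
\[
Z=\sup_{f\in\F}|X(f)-z(f)|,\qquad
w_r=\sup_{f\in\F}\Big(\sum_{x\in X}|f(x)|^r\Big)^{1/r},\qquad
w_\infty=\max_{x\in X}\sup_{f\in\F}|f(x)|,
\]
with $\max\emptyset=0$. If $v$ takes values in a separable Banach space, let $\F$ consist of the functions $f\circ v$, with $f$ in a countable weak$^*$ dense subset of the dual unit ball. Then $Z=\|S\|$, $w_\infty=\max_{x\in X}\|v(x)\|$, and $w_r$ is the weak $\ell_r$ norm of the summands.

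\section{Main results}

\subsection{Hoffmann-Jørgensen inequalities}

We say that $\Psi$ satisfies \eqref{eq:G} if for some $K\ge1$ and all $s,u\ge1$,
\begin{equation}\label{eq:G}\tag{G}
\psi(su)\le Ks\psi(u).
\end{equation}
Up to the value of $K$, this is \eqref{eq:HJ} without the term $s\ln(1+s)$.

We call $\F$ \emph{contractive} if, for every $f\in\F$ and every $1$-Lipschitz $\phi\colon\R\to\R$ with $\phi(0)=0$, the function $\phi\circ f$ lies in the pointwise closure of the absolutely convex hull of $\F$.

\begin{theorem}\label{thm:main}
Let $X$ be a finite determinantal process and let $\Psi$ satisfy \eqref{eq:G}.
\begin{itemize}
\item[(i)] If $\F$ is contractive, then
\[
\|Z\|_\Psi\le C_\Psi\big(\|Z\|_1+\|w_\infty\|_\Psi\big).
\]
\item[(ii)] For every class $\F$ and every $r\in[1,\infty)$,
\[
\|Z\|_\Psi\le C_{\Psi,r}\big(\|Z\|_1+\|w_r\|_\Psi\big).
\]
\item[(iii)] For every class $\F$ and every $N\ge16$,
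\[
\|Z\|_\Psi\le C_\Psi(\ln\ln N)^3\big(\|Z\|_1+\|w_\infty+w_1/N\|_\Psi\big).
\]
\end{itemize}
\end{theorem}

If $X$ has at most $N$ points, then $w_1/N\le w_\infty$, and (iii) gives the inequality displayed in the introduction.

As in the independent case, there is an underlying tail inequality, and the mean can be replaced by a quantile. In the three cases of Theorem \ref{thm:main} put, respectively,
\begin{equation}\label{eq:cases}
(W,\eps)=(Cw_\infty,\,c),\qquad(C_rw_r,\,c_r),\qquad\Big(C\big(w_\infty+w_1/N\big),\,\frac{c}{\ln\ln N}\Big).
\end{equation}

\begin{theorem}\label{thm:tail}
The constants in \eqref{eq:cases} can be chosen so that in each case, for all $t>0$,
\begin{equation}\label{eq:tail}
\p(Z>3t)\le4\p(W>t)+16\eps^{-2}\,\p(Z>\eps t)^2 .
\end{equation}
Moreover, if $\Psi$ satisfies \eqref{eq:G} and $t_0\ge0$ is such that $\p(Z>t_0)\le\eps^2/16$, then
\begin{equation}\label{eq:quantile}
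\|Z\|_\Psi\le C_\Psi\big(\eps^{-1}t_0+\eps^{-3}\|W\|_\Psi\big).
\end{equation}
\end{theorem}

\subsection{Examples}

Condition \eqref{eq:G} holds whenever $\psi$ is eventually concave or $\Psi$ has polynomial growth. It covers $x^p$, $e^x-1$, the convex versions of $e^{x^\alpha}-1$ for $\alpha<1$, and $\exp(\ln^\beta(1+x))-1$ for $\beta\ge1$.

Every class of indicator functions is contractive, since $\phi\circ\mathbf 1_A=\phi(1)\mathbf 1_A$. On a separable metric space, so is any countable pointwise dense subset of the unit ball of the bounded Lipschitz or Hölder functions, or of the Lipschitz functions vanishing at a given point. Thus (i) applies to the discrepancy over any countable family of sets and to the bounded Lipschitz and Kantorovich norms. Parts (ii) and (iii) apply, for instance, to the operator norm of $\sum_e(\ind{e\in T}-\p(e\in T))A_e$, where $T$ is a random spanning tree of a weighted graph and the $A_e$ are arbitrary matrices.

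\begin{remark}\label{re:open}
Condition \eqref{eq:HJ} is necessary for (i). To see this, take a diagonal kernel and a single constant function, and repeat the necessity argument of \cite{AK}. We do not know whether \eqref{eq:HJ} is sufficient, or whether the iterated logarithm in (iii) can be removed. Our method does not treat general strongly Rayleigh measures. It controls $Z$ at the scale of its mean and does not give concentration around the mean.
\end{remark}

\section{Applications}

\subsection{Suprema of determinantal empirical processes}

The next corollary reduces tail estimates for a supremum to an estimate of its expectation.

\begin{cor}\label{cor:emp}
Let $X$ be a finite determinantal process and let $t>0$.
\begin{itemize}
\item[(a)] If $\F$ is contractive and $\Psi$ satisfies \eqref{eq:G}, then
\[
\p\big(Z>C_\Psi t\,(\E Z+\|w_\infty\|_\Psi)\big)\le\frac{2}{\Psi(t)+1}.
\]
\item[(b)] For any countable family $\mathcal A$ of measurable sets, $Z=\sup_{A\in\mathcal A}\big||X\cap A|-\E|X\cap A|\big|$ satisfies
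\[
\p\big(Z>Ct(\E Z+1)\big)\le2e^{-t}.
\]
\item[(c)] If $X$ has at most $N\ge16$ points and $\F$ is any class of functions bounded by $1$, then
\[
\p\big(Z>Ct(\ln\ln N)^3(\E Z+1)\big)\le2e^{-t}.
\]
\end{itemize}
\end{cor}

\subsection{Integrability of determinantal series}

Hoffmann-Jørgensen's motivation in \cite{HJ} was the integrability of random series. Let $\X_1\subset\X_2\subset\cdots$ be measurable sets exhausting $\X$. Let $X$ be a point process whose restriction to each $\X_n$ is a finite determinantal process, such as the sine process, the infinite Ginibre process or a uniform spanning forest. Let $v$ be a measurable map into a separable Banach space, let $z_n$ be arbitrary vectors, and put $S_n=\sum_{x\in X\cap\X_n}v(x)-z_n$.

\begin{cor}\label{cor:series}
Let $\Psi$ satisfy \eqref{eq:G}. Assume that for some $r\in[1,\infty)$ the variable
\[
\sup_{\|f\|\le1}\Big(\sum_{x\in X}|f(v(x))|^r\Big)^{1/r}
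\]
belongs to $L_\Psi$. If $(S_n)$ is stochastically bounded, then it is bounded in $L_\Psi$. If $\sup_n\|S_n\|<\infty$ almost surely, then $\sup_n\|S_n\|\in L_\Psi$.
\end{cor}

In particular, on a countable ground set, almost sure boundedness of a determinantal series with weakly $r$-summable coefficients implies exponential integrability.

\section{Proofs}

\subsection{Main technical tools and auxiliary lemmas}

Let $e_1,e_{-1}$ be the standard basis of $\C^2$. For $s\in\{-1,1\}^d$ let $e_s=e_{s_1}\otimes\cdots\otimes e_{s_d}$. We call a random vector $\sigma\in\{-1,1\}^d$ \emph{invariant} if
\[
\p(\sigma=s)=\langle\rho e_s,e_s\rangle
\]
for a positive semidefinite operator $\rho$ on $(\C^2)^{\otimes d}$ of trace one, which commutes with $g^{\otimes d}$ for all $g\in SU(2)$.

Let $X'$ be an independent copy of $X$. Let $Y=(x_1,\ldots,x_d)$ list the points of $X$ and $X'$, with multiplicities, in uniformly random order. Set $\sigma_j=1$ if the $j$-th point comes from $X$, and $\sigma_j=-1$ otherwise.

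\begin{lemma}\label{le:invariant}
If all $\lambda_k<1$, then conditionally on $Y$ the vector $\sigma$ is invariant.
\end{lemma}

\begin{proof}
Let $\ell(x)=\big((\lambda_k/(1-\lambda_k))^{1/2}\varphi_k(x)\big)_k$, which lies in $\ell_2$ for almost all $x$. Let $\kappa=\prod_k(1-\lambda_k)$. By \eqref{eq:density} and the Cauchy--Binet formula, the randomly ordered points of $X$ have density $\frac{\kappa}{n!}\det(\langle\ell(x_i),\ell(x_j)\rangle)$ on $\X^n$. Hence the density of $(Y,\sigma)$ at $(x_1,\ldots,x_d,s)$ is
\[
\frac{\kappa^2}{d!}\det\big(\langle\ell(x_i)\otimes e_{s_i},\,\ell(x_j)\otimes e_{s_j}\rangle\big)_{i,j\le d}=\frac{\kappa^2}{d!}\,|Je_s|^2 .
\]
Here $J\colon(\C^2)^{\otimes d}\to\bigwedge^d(\ell_2\otimes\C^2)$ is the linear map
\[
J(h_1\otimes\cdots\otimes h_d)=(\ell(x_1)\otimes h_1)\wedge\cdots\wedge(\ell(x_d)\otimes h_d).
\]
It intertwines $g^{\otimes d}$ with the unitary operator $\bigwedge^d(I\otimes g)$. So $J^*J$ commutes with $g^{\otimes d}$, and we take $\rho=J^*J/\tr J^*J$.
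\end{proof}

The next proposition is the core of the argument. It says that a linear form with small coefficients in an invariant vector cannot concentrate near the two points $\pm\pi$.

\begin{prop}\label{prop:spin}
Let $\sigma$ be invariant, let $\beta\in\R^d$ and put $\eta=\|1+e^{i\langle\beta,\sigma\rangle}\|_2$.
\begin{itemize}
\item[(a)] There are absolute constants $b_0,C_1>0$ and fixed smooth functions $\phi_1,\phi_2,\phi_3$ on $[-b_0,b_0]$, with $\phi_k(0)=0$ and $|\phi_k'(s)|\le C_1|s|$, such that if $\max_j|\beta_j|\le b_0$, then
\[
2\le3\eta+\sum_{k=1}^3\Big\|\exp\Big(i\sum_j\phi_k(\beta_j)\sigma_j\Big)-1\Big\|_2 .
\]
\item[(b)] If $r\ge1$ and $\sum_j|\beta_j|^r\le c_r$, then $\eta\ge3^{-r}$.
\item[(c)] If $\max_j|\beta_j|\le1/5$ and $\sum_j|\beta_j|\le N$, where $N\ge16$, then $\eta\ge c/\ln\ln N$.
\end{itemize}
\end{prop}

Write $u(s)=\diag(e^{is},e^{-is})$ and $U(\beta)=u(\beta_1)\otimes\cdots\otimes u(\beta_d)$, so that $\E e^{i\langle\beta,\sigma\rangle}=\tr\rho U(\beta)$. For (a) and (b) we build a product of an odd number of conjugates of $u(s)$ that is very close to the identity. The recursion is in the spirit of composite pulses and of Grover's fixed-point search \cite{Gr}.

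\begin{proof}[Proof of Proposition \ref{prop:spin}(a) and (b)]
We claim that for each $k\ge1$ there is a product $V_k(s)$ of $3^{k-1}$ conjugates $g\,u(s)g^{-1}$, with $g\in SU(2)$ independent of $s$, such that
\[
\|V_k(s)-I\|\le C_k|s|^k .
\]
Take $V_1=u$. Given $V_k$, write $V_k(s)=I+s^kB+O(s^{k+1})$, where $B\in\mathfrak{su}(2)$. Choose $g$ acting on $\mathfrak{su}(2)\simeq\R^3$ as a rotation by $2\pi/3$ about an axis orthogonal to $B$. Then $B+gBg^{-1}+g^2Bg^{-2}=0$, so we can take $V_{k+1}=V_k\cdot gV_kg^{-1}\cdot g^2V_kg^{-2}$.

Let $\|B\|_\rho=\|B\rho^{1/2}\|_{HS}$. This seminorm is unchanged when $B$ is conjugated by $g^{\otimes d}$. For unitaries $U_1,U_2$ and signs $s_1,s_2$ it satisfies
\begin{equation}\label{eq:product}
\|U_1U_2-s_1s_2I\|_\rho\le\|U_1-s_1I\|_\rho+\|U_2-s_2I\|_\rho .
\end{equation}
Let $\mathbf V=V_k(\beta_1)\otimes\cdots\otimes V_k(\beta_d)$. It is a product of $3^{k-1}$ conjugates of $U(\beta)$, and this number is odd. Since $\|U(\beta)+I\|_\rho=\eta$, inequality \eqref{eq:product} gives $\|\mathbf V+I\|_\rho\le3^{k-1}\eta$. Therefore
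\begin{equation}\label{eq:odd}
2\le3^{k-1}\eta+\|\mathbf V-I\|_\rho .
\end{equation}

For (b) take $k=\lceil r\rceil$. If $c_r$ is small enough, then $\|\mathbf V-I\|_\rho\le C_k\sum_j|\beta_j|^k\le1$, and \eqref{eq:odd} gives $\eta\ge3^{-r}$.

For (a) take $k=2$. Choose $h_1,h_2,h_3\in SU(2)$ such that the matrices $h_k\diag(i,-i)h_k^{-1}$ form a basis of $\mathfrak{su}(2)$. By the inverse function theorem, for small $s$ we have $V_2(s)=\prod_{k=1}^3h_ku(\phi_k(s))h_k^{-1}$ with smooth $\phi_k$ satisfying $\phi_k(0)=\phi_k'(0)=0$. Now apply \eqref{eq:product} to the three resulting factors of $\mathbf V$ and use \eqref{eq:odd}.
\end{proof}

For (c) we average over the group. For an operator $B$ let $\langle B\rangle=\int_{SU(2)}g^{\otimes d}B(g^{-1})^{\otimes d}\,dg$. Since $\rho$ is invariant,
\begin{equation}\label{eq:eta}
\eta^2=2+2\re\tr\big(\rho\langle U(\beta)\rangle\big).
\end{equation}
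The next lemma describes the spectrum of $\langle U(\beta)\rangle$. It is a form of the known correspondence between the Gaudin model and spaces of polynomials with a given Wronskian (Mukhin, Tarasov and Varchenko \cite{MTV}, Karp and Purbhoo \cite{KP}). The average plays the role of the Hecke operator of Etingof, Frenkel and Kazhdan \cite{EFK}. We give a direct proof.

\begin{lemma}\label{le:gaudin}
Suppose that the numbers $t_j=\tan\beta_j$ are distinct and nonzero, that $|\beta_j|\le1/5$, and let $\omega(a)=\prod_j(1+at_j)$. Then $\langle U(\beta)\rangle$ has an orthonormal eigenbasis, and each eigenvalue has the form
\[
\lambda=\frac{\im\big(Q_1(i)\overline{Q_2(i)}\big)}{|\omega(i)|}.
\]
Here $Q_1,Q_2$ are real polynomials with $Q_1'Q_2-Q_1Q_2'=\omega$, which solve an equation
\begin{equation}\label{eq:ode}
Q''-\frac{\omega'}{\omega}Q'+\tau Q=0 .
\end{equation}
The function $\tau$ is holomorphic for $|a|<4$, real for real $a$, and $|\tau(a)|\le4(\sum_j|t_j|)^2$ for $|a|\le2$.
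\end{lemma}

\begin{proof}
Let $\xi_j=-1/t_j$, so that $|\xi_j|\ge4$. Let $E^{(j)}_{pq}$, $p,q\in\{1,2\}$, be the matrix units acting on the $j$-th factor, and let $P_{jk}$ transpose the factors $j$ and $k$. Put
\[
M(a,b)=\bigotimes_j\diag(1+at_j,\,1+bt_j),\qquad
\Lambda_{pq}(a)=\sum_j\frac{E^{(j)}_{pq}}{a-\xi_j},\qquad
\Theta=\sum_jE^{(j)}_{21}.
\]
Checking one factor at a time, with $\partial=\partial/\partial a$, we find
\[
\partial M=\Lambda_{11}M,\qquad[\Theta,M]=(a-b)\Lambda_{21}M,\qquad[\Lambda_{12},\Theta]=\Lambda_{11}-\Lambda_{22}.
\]
Hence the operator $\mathcal D=(\partial-\Lambda_{22})(\partial-\Lambda_{11})-\Lambda_{12}\Lambda_{21}$ satisfies
\begin{equation}\label{eq:comm}
\mathcal D\big((a-b)M\big)=(\Lambda_{11}-\Lambda_{22})M-\Lambda_{12}[\Theta,M]=-[\Theta,\Lambda_{12}M].
\end{equation}
When $\mathcal D$ is expanded, the double poles cancel. Using $P_{jk}=\sum_{p,q}E^{(j)}_{pq}E^{(k)}_{qp}$ we get
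\[
\mathcal D=\partial^2-\frac{\omega'}{\omega}\partial+T(a),\qquad
T(a)=\sum_{j<k}\frac{I-P_{jk}}{(a-\xi_j)(a-\xi_k)}=\sum_j\frac{H_j}{a-\xi_j},
\]
where $H_j=\sum_{k\ne j}(I-P_{jk})/(\xi_j-\xi_k)$.

The coefficients of $\mathcal D$ commute with all $g^{\otimes d}$. Also $\langle[\Theta,B]\rangle=0$ for every $B$, because $\Theta$ is a complex combination of infinitesimal generators of the action. Averaging \eqref{eq:comm} therefore shows that the polynomial $G(a,b)=(a-b)\langle M(a,b)\rangle$ satisfies
\[
\mathcal DG=0,\qquad G(b,b)=0,\qquad\partial G(b,b)=\omega(b)I .
\]

The $H_j$ are the Gaudin Hamiltonians. They are self-adjoint and commute \cite{Ga}, as follows from the relations $[P_{jk},P_{jl}+P_{kl}]=0$. Work in a common orthonormal eigenbasis, with $|a|,|b|<4$. Each entry of $G$ solves a scalar equation \eqref{eq:ode}, where $\tau(a)$ is an eigenvalue of $T(a)$. The stated bound on $\tau$ holds because $|a-\xi_j|^{-1}\le2|t_j|$ for $|a|\le2$. The off-diagonal entries have zero initial data at $a=b$, so they vanish.

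Consider a diagonal entry $\gamma(a,b)$. Let $Q_1,Q_2$ solve its equation with $Q_1(0)=Q_2'(0)=0$ and $Q_1'(0)=Q_2(0)=1$. They are real on the real axis, and their Wronskian is $\omega$ by Abel's formula. By uniqueness,
\[
\gamma(a,b)=Q_1(a)Q_2(b)-Q_2(a)Q_1(b).
\]
In particular $Q_1=\gamma(\cdot,0)$ and $Q_2=-\partial_b\gamma(\cdot,0)$ are polynomials. Finally $M(i,-i)=|\omega(i)|U(\beta)$, so the corresponding eigenvalue of $\langle U(\beta)\rangle$ is $\gamma(i,-i)/(2i|\omega(i)|)$.
\end{proof}

The ratio $Q_1/Q_2$ is a real rational function with only real critical points, the object studied by Eremenko and Gabrielov \cite{EG}. An eigenvalue near $-1$ would make it almost an orientation reversing Möbius map away from the real axis, although it is increasing at the origin. We show that this reversal cannot happen within too thin a layer.

\begin{proof}[Proof of Proposition \ref{prop:spin}(c)]
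By continuity we may assume that the $t_j$ are distinct and nonzero. Note that $\sum_j|t_j|\le2N$. Let $\theta\in(0,1)$ be a small absolute constant, chosen at the end; the constants $C$ below do not depend on it. Define $h\le1/2$ and $\delta$ by
\[
e^{1/h}=\big(8+4\ln(1/\theta)\big)\ln N,\qquad\delta=\theta h^2 .
\]
By \eqref{eq:eta}, it suffices to show that every $\lambda$ in Lemma \ref{le:gaudin} is at least $-1+\delta$. Suppose that $\lambda<-1+\delta$.

\emph{Step 1: normalization.} The function $R_0=-Q_1/Q_2$ satisfies $\im R_0(i)=|\lambda|\,|R_0'(i)|>0$. Compose it with an element of $SL_2(\R)$ to obtain a real rational function $R$ with $R(i)=i$ and $R'(i)=1/|\lambda|$. Then $R'=-\omega/Q^2$, where $Q$ is a real linear combination of $Q_1$ and $Q_2$. The function $y=iQ/\sqrt\omega$ is holomorphic for $|a|<4$ and satisfies
\begin{equation}\label{eq:y}
y^2=1/R',\qquad y(0)\in i\R,\qquad y''+qy=0,
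\end{equation}
where $q=\tau+\frac12(\omega'/\omega)'-\frac14(\omega'/\omega)^2$. The function $q$ is real on the real axis, and $|q(a)|\le CN^2$ for $|a|\le2$.

\emph{Step 2: $R$ is close to the identity above the layer.} The map $R$ is locally injective wherever $\omega\ne0$. So all its critical points, and hence all its critical values, lie in $\R\cup\{\infty\}$. Consequently $R$ has an inverse branch $\varphi$ on the upper half-plane $\mathbb H$ with $\varphi(i)=i$. Since $R$ is real, $\varphi$ omits $\R\cup\{\infty\}$, so $\varphi(\mathbb H)\subset\mathbb H$. Moreover $\varphi'(i)=|\lambda|>1-\delta$.

Conjugate $\varphi$ by $\zeta=(a-i)/(a+i)$ to get a self-map $\Phi$ of the unit disc with $\Phi(0)=0$. By the Schwarz lemma, $1-\Phi(\zeta)/\zeta$ has nonnegative real part, and its value at $0$ lies in $[0,\delta]$. The Herglotz representation then gives
\[
|\Phi(\zeta)-\zeta|\le\frac{4\delta}{1-|\zeta|^2}=\frac{\delta|a+i|^2}{\im a}.
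\]
Hence, for small $\theta$, we have $|\varphi(a)-a|\le C\theta h$ whenever $|a|\le3$ and $\im a\ge h/4$. Rouché's theorem on discs of radius $h/4$ shows that
\[
|R(a)-a|\le C\theta h\qquad\text{for }|a|\le2,\ \im a\ge h/2 .
\]
Apply Cauchy's estimates first to $R$ and then to $y=\pm(R')^{-1/2}$, changing the sign of $y$ if necessary. On the segment $\{\im a=h,\ |\re a|\le1\}$ we obtain
\begin{equation}\label{eq:top}
|y-1|\le C\theta,\qquad|y'|\le C\theta/h,\qquad|q|=|y''/y|\le C\theta/h^2 .
\end{equation}

\emph{Step 3: crossing the layer.} Consider $q(a)\exp(-\cosh(a/h))$ on the rectangle $|\re a|\le1$, $|\im a|\le h$. There $\re\cosh(a/h)\ge\frac12\cosh(\re a/h)$. On the horizontal sides the function is bounded by $C\theta/h^2$, by \eqref{eq:top} and the symmetry $q(\bar a)=\overline{q(a)}$. On the vertical sides it is bounded by
\[
CN^2\exp(-e^{1/h}/4)\le C\theta .
\]
The maximum principle yields $|q|\le C\theta/h^2$ on the segment $[0,ih]$.

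Let $m$ be the maximum of $|y|$ on this segment. Integrating $y''=-qy$ twice from $ih$ and using \eqref{eq:top}, we get $|y-1|\le C\theta(1+m)$ on the segment. For small $\theta$ this gives $m\le2$ and then $|y(0)-1|<1$, which contradicts \eqref{eq:y}.
\end{proof}

The last lemma explains the role of \eqref{eq:G}. Setting aside the largest terms, as we do in its proof, is a device from \cite{T,AK}.

\begin{lemma}\label{le:geometric}
Let $\Psi$ satisfy \eqref{eq:G}. Let $\xi_1,\xi_2,\ldots$ be nonnegative and i.i.d., and let $\Gamma$ be independent of them, with $\p(\Gamma=n)=2^{-n}$ for $n\ge1$. Then $\|\xi_1+\cdots+\xi_\Gamma\|_\Psi\le C_\Psi\|\xi_1\|_\Psi$.
\end{lemma}

\begin{proof}
If $y_1,\ldots,y_n\ge1$ have sum $s$, then $(y_i/s)\psi(s)\le K\psi(y_i)$ by \eqref{eq:G}. Summing over $i$ gives $\psi(s)\le K\sum_i\psi(y_i)$.

Assume that $\|\xi_1\|_\Psi=1$ and let $\zeta_i=\max(\xi_i,1)$. Then $\E e^{\psi(\zeta_i)}\le B:=2+e^{\psi(1)}$. Fix an integer $m\ge K$ with $B^{K/m}\le3/2$. Let $\zeta_1^*\ge\cdots\ge\zeta_\Gamma^*$ be the rearrangement of $\zeta_1,\ldots,\zeta_\Gamma$, and let $T=\sum_{1\le j\le\Gamma/m}\zeta^*_{jm}$. Then
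\[
\sum_{i\le\Gamma}\xi_i\le m(\zeta_1^*+T),\qquad
\psi(T)\le K\sum_j\psi(\zeta^*_{jm})\le\frac Km\sum_{i\le\Gamma}\psi(\zeta_i).
\]
By Jensen's inequality, $\E e^{\psi(T)}\le\E(3/2)^\Gamma=3$. Also $\E\Psi(\zeta_1^*)\le B\,\E\Gamma=2B$. The lemma follows.
\end{proof}

\subsection{Proofs of the main results}

Let $Z',W'$ be the analogues of $Z,W$ for $X'$. Put
\[
\widehat Z=\sup_{f\in\F}|X(f)+X'(f)-2z(f)|,
\]
and let $\widehat W$ be defined like $W$, with $Y$ in place of $X$. Both are functions of $Y$, and
\begin{equation}\label{eq:triangle}
Z-Z'\le\widehat Z\le Z+Z',\qquad\widehat W\le W+W'.
\end{equation}

\begin{prop}\label{prop:split}
The constants in \eqref{eq:cases} can be chosen so that $\eps\le1/2$ and, in each case,
\begin{equation}\label{eq:split}
\p\big(\min(Z,Z')\ge\eps\widehat Z\ \big|\ Y\big)\ge\eps^2\qquad\text{a.s.\ on }\{\widehat Z>\widehat W\}.
\end{equation}
\end{prop}

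\begin{proof}
Replace every $\lambda_k$ by $(1-\alpha)\lambda_k$. By the sampling description in Section 2, this changes the law of $X$ by at most $\alpha\sum_k\lambda_k$ in total variation. When integrated against bounded nonnegative functions of $Y$, inequality \eqref{eq:split} is preserved under such limits. We may thus assume that all $\lambda_k<1$.

Fix $Y$ with $\widehat Z>\widehat W$ and work conditionally on it, so that $\sigma$ is invariant by Lemma \ref{le:invariant}. Choose $f\in\F$ with
\[
L:=|X(f)+X'(f)-2z(f)|\ge\widehat Z/2,
\]
and put $\beta_j=\pi f(x_j)/L$. Then $\langle\beta,\sigma\rangle=\pi(X(f)-X'(f))/L$.

Let $\mathcal B=\{\min(Z,Z')<\eps\widehat Z\}$, and suppose that $\p(\mathcal B^c\mid Y)<\eps^2$. On $\mathcal B$, one of $|X(f)-z(f)|$ and $|X'(f)-z(f)|$ is less than $2\eps L$. So $\langle\beta,\sigma\rangle$ is within $4\pi\eps$ of $\pi$ or $-\pi$. Therefore
\begin{equation}\label{eq:small}
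\eta=\|1+e^{i\langle\beta,\sigma\rangle}\|_2\le4\pi\eps+2\eps<15\eps .
\end{equation}

In cases (ii) and (iii), take the constant in the definition of $W$ large. Then $\widehat Z>\widehat W$ guarantees the hypothesis of Proposition \ref{prop:spin}(b) or (c), respectively. For a suitable choice of the constant in $\eps$, this contradicts \eqref{eq:small}.

In case (i), let $b=\min(b_0,1/(12\pi C_1))$, $W=2\pi w_\infty/b$ and $\eps=1/60$. Then $|\beta_j|\le b$. On $[-b,b]$ each $\phi_k$ is $C_1b$-Lipschitz, and we extend it from this interval by constants. On $\mathcal B$ we have
\[
\sup_{g\in\F}\Big|\sum_j\sigma_jg(x_j)\Big|\le\widehat Z+2\min(Z,Z')\le2\widehat Z\le4L .
\]
Since $\F$ is contractive, it follows that $|\sum_j\phi_k(\beta_j)\sigma_j|\le4\pi C_1b\le1/3$ on $\mathcal B$. Proposition \ref{prop:spin}(a) now gives $2\le45\eps+3(1/3+2\eps)<2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
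Inequality \eqref{eq:tail} is trivial unless $\p(Z>t)$ and $\p(W>t)$ are both at most $1/4$. In that case $\p(Z'\le t,W'\le t)\ge1/2$. By independence, \eqref{eq:triangle} and \eqref{eq:split},
\[
\p(Z>3t,\,W\le t)\le2\p(\widehat Z>2t,\,\widehat W\le2t)\le2\eps^{-2}\p(Z>\eps t)^2 ,
\]
which implies \eqref{eq:tail}.

We turn to \eqref{eq:quantile}, assuming that $\|W\|_\Psi<\infty$. Let $p=\eps^2/16$ and $u=\max(t_0,\E W/p)$. Then $\p(Z>u)\le p$ and $\p(W>u)\le p$. Let $\nu$ be the law of $Z+u$ restricted to the event $\{Z>u\}$, a measure of mass at most $p$. Enlarging the probability space, choose an event $\Omega_0\supset\{Z>u\}$ of probability exactly $p$. Let $\gamma$ be the conditional law of $W+4u/\eps$ given $\Omega_0$.

We claim that for every nondecreasing $\chi\colon[0,\infty)\to[0,1]$,
\begin{equation}\label{eq:branch}
\nu(\chi)\le p\,\gamma(\chi)+2\eps^{-2}(\nu*\nu)(\chi).
\end{equation}
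Let $A=\{Z>W+2u+u/\eps\}$. Outside $A$ we have $Z+u\le W+4u/\eps$, so the event $\{Z>u\}\setminus A$ contributes at most $p\,\gamma(\chi)$. On $A\cap\{Z'\le u,W'\le u\}$, \eqref{eq:triangle} gives $\widehat Z>\widehat W$, $\eps\widehat Z>u$ and $Z\le\widehat Z+u$. Hence, by independence and \eqref{eq:split},
\begin{align*}
\E\chi(Z+u)\mathbf 1_A&\le2\,\E\chi(\widehat Z+2u)\ind{\widehat Z>\widehat W,\ \eps\widehat Z>u}\\
&\le2\eps^{-2}\,\E\chi(Z+Z'+2u)\ind{Z>u,\ Z'>u}=2\eps^{-2}(\nu*\nu)(\chi).
\end{align*}
This proves \eqref{eq:branch}.

Let $\mathrm{Cat}_n\le4^n$ be the Catalan numbers. Since $2\eps^{-2}p=1/8$, the measure
\[
\bar\nu=p\sum_{n\ge1}\mathrm{Cat}_{n-1}\,8^{-(n-1)}\gamma^{*n}\le2p\sum_{n\ge1}2^{-n}\gamma^{*n}
\]
has mass at most $2p$ and satisfies $\bar\nu=p\gamma+2\eps^{-2}\bar\nu*\bar\nu$. Let $\Delta\ge0$ be the supremum of $\nu(\chi)-\bar\nu(\chi)$ over all $\chi$ as above. We have $\nu*\nu-\bar\nu*\bar\nu=(\nu-\bar\nu)*(\nu+\bar\nu)$, and the function $s\mapsto\int\chi(s+t)\,d(\nu+\bar\nu)(t)$ is nondecreasing with values in $[0,3p]$. So \eqref{eq:branch} gives $\Delta\le\frac38\Delta$, that is, $\Delta=0$.

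Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ with law $\gamma$, and let $\Gamma$ be as in Lemma \ref{le:geometric}. We have shown that
\[
\p(Z>t)\le\p(\xi_1+\cdots+\xi_\Gamma>t)
\]
for $t\ge u$. For $t<u$ this holds too, because $\xi_1\ge u$. Since $\p(\Omega_0)=p$, we have $\|\xi_1\|_\Psi\le\|W\|_\Psi/p+C_\Psi u/\eps$. Lemma \ref{le:geometric} and the bound $\E W\le C_\Psi\|W\|_\Psi$ now give \eqref{eq:quantile}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Markov's inequality we can take $t_0=16\eps^{-2}\E Z$ in \eqref{eq:quantile}.
\end{proof}

\subsection{Proofs of results from Section 4}

\begin{proof}[Proof of Corollary \ref{cor:emp}]
Markov's inequality gives $\p(Z>t\|Z\|_\Psi)\le2/(\Psi(t)+1)$. Combine this with Theorem \ref{thm:main}(i) for (a) and (b), and with Theorem \ref{thm:main}(iii) for (c). In (b) and (c) take $\Psi(x)=e^x-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:series}]
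Apply \eqref{eq:quantile} in case (ii) to $X\cap\X_n$. The variable $w_r$ is at most the one in the assumption, and stochastic boundedness provides a single $t_0$ valid for all $n$. Hence $\sup_n\|S_n\|_\Psi<\infty$.

For the second claim use the class of functions $(f\circ v)\mathbf 1_{\X_k}$ with $k\le n$, centred at $f(z_k)$. Then $Z=\max_{k\le n}\|S_k\|$ and $w_r$ is unchanged. A single $t_0$ again works for all $n$, and monotone convergence finishes the proof.
\end{proof}

\end{document}
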